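\documentclass[12pt]{amsart}

\usepackage{amssymb, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bC{{\mathbb C}}
\newcommand\bG{{\mathbb G}}
\newcommand\bP{{\mathbb P}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\bH{{\mathbf H}}
\newcommand\cF{{\mathcal F}}
\newcommand\cM{{\mathcal M}}
\newcommand\cO{{\mathcal O}}
\newcommand\cR{{\mathcal R}}
\newcommand\fm{\mathfrak{m}}
\newcommand\hW{{\widehat W}}
\newcommand\hZ{{\widehat Z}}
\newcommand\aff{{\rm aff}}
\newcommand\ant{{\rm ant}}
\newcommand\charac{{\rm char}}
\newcommand\red{{\rm red}}
\newcommand\Aut{{\rm Aut}}
\newcommand\End{{\rm End}}
\newcommand\GL{{\rm GL}}
\newcommand\SL{{\rm SL}}
\newcommand\Grass{{\rm Grass}}
\newcommand\Hom{{\rm Hom}}
\newcommand\Ker{{\rm Ker}}
\newcommand\Lie{{\rm Lie}}
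\newcommand\Mor{{\rm Mor}}
\newcommand\Pic{{\rm Pic}}
\newcommand\Spec{{\rm Spec}}

\numberwithin{equation}{section}

\title[Automorphisms preserving general orbits]
{Automorphisms preserving general orbits have an arithmetic group of components}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $G$ be any algebraic group of automorphisms of any complete
variety $X$, and let $K = k(X)^G$. We prove that the group
$\Aut_K(X)$ of automorphisms of $X$ over $K$ has an arithmetic
group of components, and is linear algebraic when $G$ is linear.
We determine the connected groups $G$ for which $\Aut_K(X)$ is
always algebraic. In characteristic $0$, every arithmetic group
occurs up to commensurability.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:int}

Let $X$ be a complete variety over an algebraically closed field
$k$. By \cite{MO}, its automorphisms are the $k$-points of a smooth
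group scheme $\Aut(X)$, locally of finite type. The group of
components $\pi_0 \Aut(X)$ need not be commensurable with an
arithmetic group (see \cite{Totaro}), nor even finitely generated
(see \cite{Lesieutre}).

More can be said about automorphisms which preserve the general
orbits of an algebraic group. For an algebraic subgroup
$G \subset \Aut(X)$ with field of invariants $K := k(X)^G$,
write $\Aut_K(X)$ for the group of automorphisms of $X$ which induce
the identity on $K$. When $X$ is normal and projective, Brion has
obtained two results on this group, after work of Fu and Zhang
\cite{FZ} on almost homogeneous manifolds. If $G$ is linear, then
$\Aut_K(X)$ is a linear algebraic group \cite[Thm.~1]{Brion}.
If $G$ has a dense orbit, so that $K = k$, then $\pi_0 \Aut(X)$
is arithmetic \cite[Thm.~3]{Br19}. Our main result contains both.
It makes no assumption on $X$, on $G$, on the codimension of the
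orbits, or on the characteristic.

\begin{theorem}\label{thm:main}
Let $X$ be a complete variety, $G$ an algebraic subgroup of
$\Aut(X)$, and $K := k(X)^G$. Then $\Aut_K(X)$ is closed in
$\Aut(X)$, and $\pi_0 \Aut_K(X)$ is an arithmetic group.
If $G$ is linear, then $\Aut_K(X)$ is a linear algebraic group.
\end{theorem}

In particular, $\pi_0 \Aut_K(X)$ is finitely presented. Taking
$G = \Aut(X)^0$, we see that for every complete variety, the kernel
of the action of $\pi_0 \Aut(X)$ on $k(X)^{\Aut(X)^0}$ is arithmetic.

Theorem \ref{thm:main} is proved in Section \ref{sec:main}. We start
from a relatively big line bundle, constructed by the method of
\cite{Br19,Brion}. It shows that $\pi_0 \Aut_K(X)$ acts on the
Albanese variety with finite kernel. The main problem is to control
the image. It cannot be read off from the action on $G$, because an
automorphism may translate each orbit by an amount which depends on
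the orbit. We pull back the universal vector extension of the
Albanese variety, and divide by an anti-affine group. On the
resulting variety, which is generally not complete, our automorphisms
lie in a linear algebraic group. We then show that the integral points
of that group descend to $X$, up to finite index.

The proof also identifies the groups which can replace linear
groups in the algebraicity statement of \cite[Thm.~1]{Brion}.
Denote by $R_u(G)$ the largest connected normal unipotent subgroup
of $G$.

\begin{theorem}\label{thm:alg}
For a connected algebraic group $G$, the following are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $\Aut_K(X)$ is an algebraic group for every complete
variety $X$ with $G \subset \Aut(X)$, where $K = k(X)^G$.
\item[{\rm (ii)}] The same holds for every smooth projective such $X$.
\item[{\rm (iii)}] $G/R_u(G)$ contains no non-trivial abelian variety.
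\end{enumerate}
\end{theorem}

For example, (iii) holds for any extension of a simple abelian
variety by $\bG_m$ whose class has infinite order. Our last result
concerns the groups that arise in Theorem \ref{thm:main}.

\begin{theorem}\label{thm:which}
\begin{enumerate}
\item[{\rm (i)}] If $\charac(k) = 0$, then every arithmetic group is
commensurable with $\pi_0 \Aut_K(X)$ for some smooth projective
variety $X$ and some connected commutative group $G$.
\item[{\rm (ii)}] If $\charac(k) > 0$, let $X,G,K$ be as in Theorem
\ref{thm:main} and let $S$ be the largest abelian subvariety of $G^0$.
Then some subgroup of finite index of $\pi_0 \Aut_K(X)$ lifts
isomorphically to a group of automorphisms of the form
$x \mapsto \varphi(x) \cdot x$, where $\varphi : X \to S$ is a morphism.
\end{enumerate}
\end{theorem}

Theorems \ref{thm:alg} and \ref{thm:which} are proved in Section
\ref{sec:other}. One may ask whether Theorem \ref{thm:main} extends
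to all fibrations with almost homogeneous generic fiber, without
requiring a group to act on $X$ itself. This is false: Remark
\ref{rem:counter} gives an abelian fibration whose relative
automorphism group is discrete and not commensurable with an
arithmetic group.

\medskip

\noindent
{\bf Notation and conventions.}
Varieties are integral, separated and of finite type over $k$.
Algebraic groups are smooth and of finite type, and are identified
with their groups of $k$-points; their actions and linearizations
are algebraic. A subgroup of $\GL_n(\bQ)$ is \emph{arithmetic} if it
shares a subgroup of finite index with the group of integral points
of its Zariski closure. An abstract group is arithmetic if it is
isomorphic to such a subgroup. Two groups are \emph{commensurable}
if they have isomorphic subgroups of finite index. For an abelian
variety $A$, we view $\End(A)^{\times}$ as the group of integral
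points of the unit group of $\End(A)_{\bQ}$.

For a connected algebraic group $G$, we denote by $G_{\aff}$ the
largest connected linear subgroup, and by $G_{\ant}$ the largest
subgroup which is \emph{anti-affine}, i.e., has only constant regular
functions. Then $G/G_{\aff}$ is an abelian variety, $G/G_{\ant}$ is
affine, and $G_{\ant}$ is connected and central. Hence $G$ and
$G_{\ant}$ have the same image under any homomorphism to an abelian
variety. We refer to \cite{Br09} for these facts.

We denote by $S(G)$ the largest anti-affine subgroup of $G$ which
contains no non-trivial torus. It exists because these conditions are
stable under products and quotients. The group $S(G)_{\aff}$ is a vector
group if $\charac(k) = 0$, and is trivial otherwise
\cite[Prop.~2.2]{Br09}.

\section{Proof of Theorem \ref{thm:main}}
\label{sec:main}

We first establish two general lemmas, and then argue in eight steps.
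The first lemma is a variant of \cite[Lem.~2.3]{Br19} for varieties
that need not be complete; a similar constructibility argument
appears in \cite[\S 2]{LT}.

\begin{lemma}\label{lem:hull}
Let an abstract group $\Lambda$ act by automorphisms on a variety $Z$
and on $\bP^l$. Assume that some equivariant rational map
$Z \dasharrow \bP^l$ is generically finite onto its image. Then
$\Lambda$ acts on $Z$ through a homomorphism with dense image
$\Lambda \to N$, where $N$ is a linear algebraic group acting on $Z$.
\end{lemma}

\begin{proof}
Let $Z'$ be the normalization in $k(Z)$ of the closure of the image.
This is a projective $\Lambda$-variety, birational to $Z$, with an
invariant class of ample line bundles. So it embeds equivariantly in
a projective space. Let $N$ be the closure of the image of $\Lambda$
in the corresponding projective linear group. It acts on $Z'$, and
hence rationally on $Z$.

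Let $\mathcal{G} \subset N \times Z \times Z$ be the closure of the
graph of this rational action. For general $n \in N$, the fiber
$\mathcal{G}_n$ is integral and is the closure of the graph of $n$.
If moreover $n$ comes from $\Lambda$, then the first projection
$\mathcal{G}_n \to Z$ is an isomorphism. This property is constructible
and spreads out from the generic points of $N$
\cite[IV.9.6.1, IV.8.10.5]{EGA}. Thus the action is regular on
$N' \times Z$ for some dense open $N' \subset N$. The
$\Lambda$-translates of $N'$ cover $N$, so it is regular everywhere.
\end{proof}

Next, let $\pi : W \to X$ be a surjective morphism of varieties.
A \emph{thick fiber} of $\pi$ is a scheme
$F = W \times_X \Spec(\cO_{X,x}/\fm_x^m)$, where $x \in X(k)$ and
$m \geq 1$. We call a morphism $F \to X$ \emph{basic} if it factors
through $\Spec(R_F)$, where $R_F$ denotes the image of $\cO_{X,x}$
in $\cO(F)$.

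\begin{lemma}\label{lem:descent}
\begin{enumerate}
\item[{\rm (i)}] Let $F$ be a thick fiber, $N$ a reduced scheme of
finite type, and $\Psi : N \times F \to X$ a morphism. If
$\Psi(n,-)$ is basic for a dense set of $n \in N(k)$, then it is basic
for all $n \in N(k)$.
\item[{\rm (ii)}] If $\pi$ is proper, then every morphism
$\psi : W \to X$ which is basic on all thick fibers factors uniquely
through $\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By density, every $\Psi(n,-)$ is constant on $k$-points. Working
locally on $N$, we may thus assume that $N$ is affine and that $\Psi$
maps to an affine open $U \subset X$. For $h \in \cO(U)$, the image of
$\Psi^*(h)$ in $\cO(N) \otimes (\cO(F)/R_F)$ vanishes at a dense set
of points of $N$, and hence is zero.

(ii) The map $\psi$ is constant on the fibers of the closed map $\pi$,
so it descends to a continuous map. It remains to check that
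$\psi^*(h) \in \cO_{X,x}$ whenever $h$ is regular at the point
$\psi(\pi^{-1}(x))$. Now $\psi^*(h)$ lies in the finite
$\cO_{X,x}$-module $M := (\pi_* \cO_W)_x$. Let $J_m \subset M$ be
the kernel of the restriction to the $m$th thick fiber at $x$.
By assumption, $\psi^*(h) \in \cO_{X,x} + J_m$ for all $m$.
The $J_m$ define the $\fm_x$-adic topology of $M$, by the theorem on
formal functions \cite[III.4.1]{EGA}. The submodule $\cO_{X,x}$
is closed for this topology, by Krull's theorem.
\end{proof}

Finally, let $\psi$ be a morphism from a complete variety to a
projective variety. A line bundle $L$ on the source is
\emph{$\psi$-big} if the sections of some positive power of $L$ on
the generic fiber of $\psi$ (over its image) define a generically
finite rational map on that fiber. Serre's theorem on relative global
generation, applied to $\psi_*(L^{\otimes m})$, gives:

\smallskip \noindent
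$(*)$ \emph{If $L$ is $(\psi_1,\psi_2)$-big and $M$ is ample on the target
of $\psi_2$, then $L \otimes \psi_2^*(M^{\otimes n})$ is $\psi_1$-big
for $n \gg 0$.}

\smallskip

We now set $\Gamma := \Aut_K(X)$. This group is closed in $\Aut(X)$,
as the common stabilizer of the closures in $X \times \bP^1$ of the
graphs of the elements of $K$.

Let $a : X \dasharrow A$ be the universal rational map to an abelian
variety, i.e., the Albanese morphism of the smooth locus. Then $\Gamma$
acts on the variety $A$, and $\Gamma^0$ acts by translations via
a homomorphism $j : \Gamma^0 \to A$. By the Nishi--Matsumura theorem,
\emph{the kernel of $j$ is affine} (see \cite{Matsumura,Br10}).
Taking linear parts defines a homomorphism
\[ \rho : \pi_0(\Gamma) \longrightarrow \End(A)^{\times}, \]
which we also view as defined on $\Gamma$. We will prove:

\smallskip \noindent
$(**)$ \emph{The image of $\rho$ is arithmetic, and $\rho$ is
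injective on a subgroup of finite index of $\pi_0(\Gamma)$.}

\smallskip

This implies that $\pi_0(\Gamma)$ is arithmetic. Indeed, the subgroup
in $(**)$ may be chosen normal, with finite quotient $\Phi$. Then
$\pi_0(\Gamma)$ embeds with finite index in the arithmetic group
$\rho(\Gamma) \times \Phi$.

\medskip \noindent
{\bf Step 1.} We have $(\Gamma^0)_{\ant} = (G^0)_{\ant}$, and we
may assume that $G = \Gamma^0$.

\begin{proof}
The field $K' := k(X)^{G^0}$ is finite over $K$. It is algebraically
closed in $k(X)$, since a rational function with finite $G^0$-orbit
is invariant. So $\Gamma$ preserves $K'$, and $\Aut_{K'}(X)$ is
a closed subgroup of finite index of $\Gamma$. It suffices to prove
$(**)$ for that subgroup; thus we may assume that $G$ is connected.

The groups $G \subset \Gamma^0$ have the same rational invariants.
By Rosenlicht's theorem \cite{Rosenlicht}, their general orbits have
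the same dimension, and hence the same closures. Applying $a$, we get
$j(G) = j(\Gamma^0)$, that is, $j(G_{\ant}) = j((\Gamma^0)_{\ant})$.
Since $\Ker(j)$ is affine, the anti-affine group
$(\Gamma^0)_{\ant}/G_{\ant}$ is affine, hence trivial. Replacing $G$
with $\Gamma^0$ therefore changes none of $K$, $\Gamma$ and $S(G)$.
\end{proof}

Now $G$ is normal in $\Gamma$. Put $S := S(G)$ and $B := A/j(G)$.
The rational map $X \dasharrow B$ is $G$-invariant. So we may choose
a normal projective model $Y$ of $K$ such that this map factors as
$f : X \dasharrow Y$ followed by a morphism $Y \to B$. It follows that
$A \to B$ is $\Gamma$-invariant. Denoting by $\Gamma_0$ the stabilizer
of $0 \in A$, we obtain
\begin{equation}\label{eqn:origin}
\Gamma = G \, \Gamma_0, \qquad (\rho(g) - 1)(A) \subset j(G)
\quad \text{for all } g \in \Gamma.
\end{equation}

\medskip \noindent
{\bf Step 2.} There exist a complete $\Gamma$-variety $X'$ and an
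equivariant birational morphism $X' \to X$ such that
$\psi := (f,a) : X' \to Y \times A$ is a morphism, and $X'$ carries
a $\Gamma$-linearized, $\psi$-big line bundle $L$.

\begin{proof}
We use the Tits map as in \cite[\S 3]{Br19}. Let $\Omega$ be an
algebraic closure of $k(X)$, let $x \in X(\Omega)$ be the generic point,
and let $H \subset G_{\Omega}$ be its scheme-theoretic stabilizer.
Write $G_n$, $H_n$ for the $n$th infinitesimal neighborhoods of the
neutral element in $G$, $H$. The normalizers of the $H_n$ in $G(\Omega)$
form a decreasing sequence of closed subgroups. Fix $n$ from which on
this sequence is constant. Then any element normalizing $H_n$
normalizes the formal completion of $H$, and hence $H^0_{\red}$.

The intersections of $G_n$ with the stabilizers of points form a finite
scheme over $X$, which is flat over a dense $\Gamma$-stable open subset.
This defines a $\Gamma$-equivariant rational map
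$\tau : X \dasharrow \Grass(\cO(G_n))$. Let $X_0 \subset X$ be a dense
$\Gamma$-stable open subset on which $\varphi := (f,a,\tau)$ is defined
and all $G$-orbits have dimension $d := \dim(X) - \dim(Y)$.

The geometric generic fiber of $f \vert_{X_0}$ has dimension $d$, and is
irreducible as $K$ is algebraically closed in $k(X)$. So it consists
of the single orbit of $x$. Thus, the reduced fiber of
$\varphi \vert_{X_0}$ through $x$ is the orbit $H' \cdot x$, where
$H' \subset \Ker(j)(\Omega)$ is the subgroup normalizing $H_n$.
The group $H'$ is affine, contains $H_{\red}$, and normalizes
$H^0_{\red}$. So $H' \cdot x$ is the image of the affine group
$H'/H^0_{\red}$ under a finite surjective morphism. Therefore, the
generic fiber of $\varphi \vert_{X_0}$ is affine.

Take the closure of the graph of $\varphi$, and blow up the reduced
complement of $X_0$. In the resulting $\Gamma$-variety $X'$, the
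complement of $X_0$ is the support of a $\Gamma$-stable effective
Cartier divisor $D$. Generators of the coordinate ring of the generic
fiber of $\varphi \vert_{X_0}$ extend to sections of a power of
$\cO(D)$ on the generic fiber in $X'$. So $\cO(D)$ is $\varphi$-big.
By $(*)$, we may take $L := \cO(D) \otimes \tau^* \cO(m)$ with
$m \gg 0$, where $\cO(1)$ is the Pl\"ucker line bundle.
\end{proof}

\medskip \noindent
{\bf Step 3.} The kernel of $\rho$ in $\pi_0(\Gamma)$ is finite.

\begin{proof}
The group $\Gamma_0 \cap \Ker(\rho)$ acts trivially on $Y \times A$.
By $(*)$, it thus linearizes a line bundle on $X'$ whose sections
define a generically finite map. By Lemma \ref{lem:hull}, it acts on $X$
through an algebraic group. So it meets only finitely many components
of $\Aut(X)$, and hence of $\Gamma$. We conclude by (\ref{eqn:origin}).
\end{proof}

\medskip \noindent
{\bf Step 4.} We have $(\rho(g) - 1)(A) \subset j(S)$ for all $g$ in
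a subgroup of finite index of $\Gamma$.

\begin{proof}
We begin with an observation. Suppose that $G_{\ant}$ acts transitively
by translations on an abelian variety, with affine stabilizer.
Then linearized coherent sheaves correspond to finite-dimensional
modules over the stabilizer, a commutative affine group scheme. So each
of them has a filtration by linearized subsheaves whose quotients
are line bundles. These are translation-invariant, and hence lie
in $\Pic^0$.

Let $T$ be the maximal torus of $G_{\ant}$. It acts trivially on
$Y \times A$, so that $\psi_*(L)$ is a direct sum of weight sheaves.
Let $\Xi$ be the finite set of weights. After replacing $L$ with
a power, a subtorus of $T$ killed by all $\chi \in \Xi$ preserves the
fibers of a generically finite map on $X'$, and hence is trivial.

Choose a homomorphism $A \to A_1$ which restricts to an isogeny
$j(G) \to A_1$. The support of $\psi_*(L)$ lies in $Y \times_B A$,
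which is finite over $Y \times A_1$. Twisting $L$ by a sufficiently
ample line bundle from $Y$, we may thus assume that each
$\chi \in \Xi$ occurs in the direct image of $L$ on $A_1$. By the
observation, the corresponding weight sheaf contains a linearized line
bundle in $\Pic^0(A_1)$. Its pull-back $Q_{\chi}$ to $A$ is
$G_{\ant}$-linearized, has $T$-weight $\chi$, and belongs to
the $\Gamma$-stable set
\[ \Sigma := \{ Q \in \Pic^0(A) ~\vert~
H^0(X', L \otimes a^* Q^{-1}) \neq 0 \}. \]

We claim that all orbits of $\Gamma$ in $\Sigma$ are finite.
Fix $y \in Y(k)$ over a neighborhood of which $f$ is flat. The fiber
$X'_y$ is mapped by $a$ to a coset $A_y$ of $j(G)$. For
$Q \in \Sigma$, semicontinuity yields a non-zero map
$Q \vert_{A_y} \to a_*(L \vert_{X'_y})$. So $Q \vert_{A_y}$ is
isomorphic to one of the quotients in a fixed filtration of
$a_*(L \vert_{X'_y})$ as above. Thus $\Sigma$ has finite image in
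$\Pic^0(j(G)) = \Pic^0(A)/\Pic^0(B)$.

It remains to show that for each $Q \in \Sigma$, only finitely many
$Q' \in \Pic^0(B)$ satisfy $Q \otimes Q' \in \Gamma \cdot Q$.
The sheaf $\cF := f_*(L \otimes a^* Q^{-1})$ is torsion-free of rank
$r > 0$. Since $f$ and $L$ are $\Gamma$-invariant, we have
$\cF \simeq \cF \otimes (Q'_Y)^{-1}$, where $Q'_Y$ denotes the pull-back
to $Y$. Take determinants on the open set where $\cF$ is locally free.
Its complement has codimension at least $2$ in the normal variety $Y$,
so $(Q'_Y)^{\otimes r}$ is trivial. But $\Pic^0(B) \to \Pic(Y)$ has
finite kernel, as the Albanese variety of $Y$ maps onto $B$.
This proves the claim.

Hence a subgroup of finite index of $\Gamma$ fixes all the classes
$Q_{\chi}$. Let $g$ belong to it and put $u := \rho(g) - 1$. Then
$u^* Q_{\chi}$ is trivial, and hence some positive power
$Q_{\chi}^{\otimes m}$ is trivial on the abelian subvariety
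$u(A) \subset j(G)$. Let $S'$ be the largest anti-affine subgroup
of $j^{-1}(u(A))$. It acts transitively on $u(A)$. Being anti-affine,
it acts trivially on the line $H^0(u(A), Q_{\chi}^{\otimes m})$.
So any torus in $S'$ is killed by all $\chi \in \Xi$, and is trivial.
Thus $S' \subset S$, and $u(A) = j(S') \subset j(S)$.
\end{proof}

By Steps 3 and 4, \emph{$\Gamma$ is an algebraic group whenever $S$ is
trivial}. If the original group $G$ is linear, then $(\Gamma^0)_{\ant}$
is trivial by Step 1, and hence $\Gamma$ is linear algebraic.
This proves the last assertion of Theorem \ref{thm:main}.

\medskip \noindent
{\bf Step 5.} We construct an auxiliary variety $\hZ$.

Put $\bar S := S/S_{\aff}$. Choose an abelian subvariety $C \subset A$
such that $j$ and addition define an isogeny
$P := \bar S \times C \to A$, and use it to identify $\End(P)_{\bQ}$
with $\End(A)_{\bQ}$. Let $W$ be an irreducible component of
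$X' \times_A P$ with its reduced structure. It is finite and surjective
over $X'$, is stable under the diagonal action of $S$, and comes with
morphisms
\[ \pi : W \longrightarrow X, \qquad
b = (\alpha,\beta) : W \longrightarrow \bar S \times C. \]
By Step 4, there is a subgroup of finite index
$\Lambda \subset \Gamma_0$ such that $\rho(g) \in \End(P)^{\times}$ and
$(\rho(g) - 1)(P) \subset \bar S$ for all $g \in \Lambda$. This group
acts diagonally on $X' \times_A P$, and we may assume that it preserves
$W$. Then $\pi$ and $b$ are equivariant under $S \rtimes \Lambda$,
while $\beta$ and $f : W \to Y$ are invariant. We will freely replace
$\Lambda$ with subgroups of finite index. By (\ref{eqn:origin}),
$\rho(\Lambda)$ has finite index in $\rho(\Gamma)$.

If $\charac(k) = 0$, let $E(-)$ denote the universal vector extension of
an abelian variety. This is an additive functor with values in
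anti-affine groups \cite[Prop.~2.3]{Br09}. If $\charac(k) > 0$, let $E$
be the identity functor. In both cases, write $\hat u := E(u)$ for
a homomorphism $u$, and let $V = V_1 \times V_2$ be the kernel of
$E(P) = E(\bar S) \times E(C) \to P$. There is a unique homomorphism
$E(\bar S) \to S$ over $\bar S$; by uniqueness, it is
$\Lambda$-equivariant.

Consider the variety
\[ \hW := W \times_P E(P), \]
a $V$-torsor over $W$, with its morphisms $\hat \pi : \hW \to X$ and
$\hat b : \hW \to E(P)$. The group $E(\bar S)$ acts diagonally on $\hW$,
and we obtain an action of $(E(\bar S) \times V) \rtimes \Lambda$.
The projection $\hW \to E(\bar S)$ is $E(\bar S)$-equivariant. Therefore
$\hW \simeq E(\bar S) \times \hZ$, where
\[ \hZ := Z \times_C E(C), \qquad Z := \alpha^{-1}(0). \]
In particular, $\hZ$ and $Z$ are varieties. The projection
$q : \hW \to \hZ$ is the quotient by $E(\bar S)$, and hence
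$V \rtimes \Lambda$ acts on $\hZ$. The morphisms from $\hZ$ to $Y$
and to $E(C)$ are $\Lambda$-invariant, and we have an equivariant
isomorphism
\begin{equation}\label{eqn:product}
(q,\hat b) : \hW \stackrel{\simeq}{\longrightarrow}
\hZ \times_{E(C)} E(P).
\end{equation}

\begin{lemma}\label{lem:linear}
The group $\Lambda$ acts on $\hZ$ through a dense subgroup of a linear
algebraic group $N$ acting on $\hZ$.
\end{lemma}

\begin{proof}
The pull-back of $L$ to $W$ is $(f,\alpha,\beta)$-big. Twisting it by
an ample line bundle from $Y \times C$ as in $(*)$, we obtain an
$\alpha$-big line bundle $L_W$, linearized for $S \rtimes \Lambda$.
Since $S$ permutes the fibers of $\alpha$ transitively, we may assume,
after taking a power, that $H^0(Z,L_W)$ defines a generically finite
map on $Z$.

Denote the pull-backs of $L_W$ by the same symbol, and put
\[ M := H^0(\hW,L_W)^{E(\bar S)} \simeq H^0(\hZ,L_W). \]
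This is a rational $V$-module with a compatible action of $\Lambda$.
As $\hZ \to Z$ is a $V_2$-torsor, we have $M^{V_2} = H^0(Z,L_W)$,
which is finite-dimensional. This subspace need not be $\Lambda$-stable.
But the subspaces $M_i \subset M$ annihilated by
${\rm Sym}^i \, \Lie(V)$ are $\Lambda$-stable, and their union is $M$
since $V$ is unipotent. They are finite-dimensional by induction:
$M_1 \subset M^{V_2}$, and $M_{i+1}/M_1$ embeds in $\Hom(\Lie(V),M_i)$.

Choose $i$ such that $M_i \supset M^{V_2}$. Since
$\hZ \subset Z \times E(C)$, the equivariant rational map
$\hZ \dasharrow \bP(M_i^*) \times E(C)$ is generically finite onto its
image. As $E(C)$ is quasi-projective with trivial $\Lambda$-action,
Lemma \ref{lem:hull} applies after a Segre embedding.
\end{proof}

\medskip \noindent
{\bf Step 6.} We may assume that $\rho(\Lambda)$ fixes every point of
the set
\[ \Theta := \{ b(w') - b(w) ~\vert~ w,w' \in W(k), \
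\pi(w) = \pi(w') \} \subset P(k). \]

\begin{proof}
We may assume that $N$ is connected. View $b$ as a morphism on $\hW$,
and let $\cR$ be the image of
\[ \hW \times_X \hW \longrightarrow \hZ \times \hZ \times P, \quad
(w,w') \longmapsto (q(w), q(w'), b(w') - b(w)). \]
This is a $\Lambda$-stable constructible set, with image $\Theta$ in $P$.

The projection $\cR \to \hZ \times \hZ$ has finite fibers. Indeed,
suppose that $(w,w')$ and $(s \cdot w, s' \cdot w')$ both lie in
$\hW \times_X \hW$, where $s,s' \in E(\bar S)$. Then the image of
$s' - s$ in $S$ fixes $\hat \pi(w)$. Stabilizers for a faithful action
on a variety are affine \cite[Rem.~1.2]{Br09}, and hence have finite
image in $\bar S$. So for fixed $(w,w')$, the difference
$b(s' \cdot w') - b(s \cdot w)$ takes finitely many values.

We may assume that $\Lambda$ preserves each of the finitely many
irreducible components $\cR_i$ of the closure of $\cR$. The closure
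$\cR'_i$ of the image of $\cR_i$ in $\hZ \times \hZ$ is then $N$-stable,
and $\cR_i \to \cR'_i$ is generically finite. By Sumihiro's theorem
\cite{Sumihiro}, a dense $N$-stable open subset of the smooth locus of
$\cR'_i$ embeds equivariantly in a projective space. So Lemma
\ref{lem:hull} shows that $\Lambda$ acts on $\cR_i$ through a linear
algebraic group $N_i$. Every morphism from $N_i^0$ to an abelian
variety is constant, and hence $\cR_i \to P$ is $N_i^0$-invariant.
Thus, a subgroup of finite index of $\Lambda$ fixes the images of all
the $\cR_i$ in $P$ pointwise.
\end{proof}

Now define
\begin{align*}
I & := \{ u \in \End(P) ~\vert~ u(P) \subset \bar S, \ u(\Theta) = 0 \}, \\
\Delta & := \End(P)^{\times} \cap (1 + I).
\end{align*}
Then $\Delta$ is a group containing $\rho(\Lambda)$. The additive group
$I$ is stable under products and has finite index in
$I_{\bQ} \cap \End(P)$. So $\Delta$ contains a congruence subgroup of
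$\End(P)^{\times} \cap (1 + I_{\bQ})$, and hence is arithmetic.

\medskip \noindent
{\bf Step 7.} Assertion $(**)$ holds if $\charac(k) = p > 0$.

\begin{proof}
Here $S = \bar S$. For $u \in I$, the morphism $u \circ b : W \to S$ is
constant on the $k$-points of each fiber of $\pi$. So the image of
$(\pi, u \circ b)$ in $X \times S$ is finite and bijective over $X$.
For $e \gg 0$, the $p^e$th powers of its local functions therefore lie in
$\cO_X$. Multiplication by $p^e$ on $S$ factors through the $e$th Frobenius
morphism, and hence $p^e u \circ b$ factors through $\pi$. Since $I$ is
finitely generated, one $e$ works for all $u$.

Thus, each $u \in p^e I$ gives a morphism $\varphi_u : X \to S$ with
$\varphi_u \circ \pi = u \circ b$. Put
$\varepsilon_u(x) := \varphi_u(x) \cdot x$. This endomorphism of $X$ lifts
to the endomorphism $w \mapsto u(b(w)) \cdot w$ of $W$, which transforms $b$
into $(1 + u) \circ b$. It follows that
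$\varepsilon_u \circ \varepsilon_v = \varepsilon_{u + v + uv}$.
So $1 + u \mapsto \varepsilon_u$ is a homomorphism from
$\Delta' := \Delta \cap (1 + p^e I)$, a subgroup of finite index of
$\Delta$, to $\Aut(X)$. Its image lies in $\Gamma$ since $\varepsilon_u$
preserves all $G$-orbits, and $\rho(\varepsilon_u) = 1 + u$.

We now have $\Delta' \subset \rho(\Gamma)$ and
$\rho(\Lambda) \subset \Delta$. So $\Delta'$ has finite index in
$\rho(\Gamma)$. By Step 3, its lift has finite index in $\pi_0(\Gamma)$.
\end{proof}

\medskip \noindent
{\bf Step 8.} Assertion $(**)$ holds if $\charac(k) = 0$.

\begin{proof}
Replace the group $N$ of Lemma \ref{lem:linear} with the closure of
the image of $\Lambda$ in $N \times (\End(P) \otimes k)^{\times}$.
Denote the second projection by $r$. Then $r(N)$ is the Zariski closure
of $\rho(\Lambda)$; it is defined over $\bQ$ and contained in
$1 + I \otimes k$. Put
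\[ \Lambda' := \{ n \in N ~\vert~ r(n) \in \Delta \}. \]
The group $r(\Lambda') = \Delta \cap r(N)$ is arithmetic and contains
$\rho(\Lambda)$. We will show that $\Lambda'$ acts on $X$.

By density, $N$ acts on $\hZ$ over $Y$ and over $E(C)$. Using
(\ref{eqn:product}), we may thus extend the action of $\Lambda$ on $\hW$
to $\Lambda'$ by setting
\[ n \cdot (z,e) := (n \cdot z, \widehat{r(n)}(e)). \]
The algebra $\End(P) \otimes k$ acts linearly on $V$, and by density again
we have $n v n^{-1} = r(n)(v)$ on $\hZ$ for all $n \in N$, $v \in V$.
So $\Lambda'$ normalizes the action of $V$ on $\hW$, and hence acts on $W$.

Let $F \subset \hW$ be a thick fiber of $\hat \pi$. We claim that
$\hat \pi \circ n \vert_F$ is basic for all $n \in \Lambda'$. To see this,
we fit the maps $n \vert_F$, up to translations, into a family
parametrized by $N$.

Choose $w_0 \in F(k)$, and put
$\delta := \hat b - \hat b(w_0) : F \to E(P)$. For $u \in I$, consider
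$\hat u \circ \delta : F \to E(\bar S)$. As $u(\Theta) = 0$, its projection
to $\bar S$ factors through an infinitesimal neighborhood of $0$.
Fix a linear section $\sigma$ of $\Lie \, E(\bar S) \to \Lie(\bar S)$.
Using the formal exponential map of $E(\bar S)$, we may write uniquely
\[ \hat u \circ \delta = v_u + \exp(\sigma(\xi_u)), \]
where $v_u \in V_1 \otimes \cO(F)$, and
$\xi_u \in \Lie(\bar S) \otimes \cO(F)$ has nilpotent coefficients.
Both $v_u$ and $\xi_u$ are additive in $u$, and so extend $k$-linearly to
$I \otimes k$. The same formula then defines a morphism
\[ \theta : (I \otimes k) \times F \longrightarrow E(\bar S) \]
such that $\theta(u,-) = \hat u \circ \delta$ for all $u \in I$. Define
\[ \Psi : N \times F \longrightarrow \hW, \quad
(n,w) \longmapsto
\big( n \cdot q(w), \ \hat b(w) + \theta(r(n) - 1, w) \big). \]
For $n \in \Lambda'$ and $u := r(n) - 1$, we obtain
\begin{equation}\label{eqn:family}
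n \vert_F = s_n \circ \Psi(n,-), \quad \text{where }
s_n := \hat u(\hat b(w_0)) \in E(\bar S).
\end{equation}
If $n$ comes from $\Lambda$, then both $n$ and $s_n$ descend to
automorphisms of $X$, and hence $\hat \pi \circ \Psi(n,-)$ is basic.
By Lemma \ref{lem:descent} (i), it is basic for all $n \in N$.
Now (\ref{eqn:family}) yields the claim.

The thick fibers of $\hat \pi$ are faithfully flat over those of $\pi$.
So $\pi \circ n : W \to X$ is basic on all thick fibers of $\pi$, for
every $n \in \Lambda'$. By Lemma \ref{lem:descent} (ii), the action of
$\Lambda'$ descends to $X$. It fixes $K$ pointwise, since $W \to Y$ is
invariant. This yields a homomorphism $\Lambda' \to \Gamma$. Its composition
with $\rho$ equals $r$, because $b \circ n = r(n) \circ b$. Thus
\[ \rho(\Lambda) \subset r(\Lambda') \subset \rho(\Gamma), \]
and $\rho(\Gamma)$ is arithmetic.

Finally, let $N_1 := \Ker(r)^0 \subset \Lambda'$. This connected linear
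group is generated by divisible subgroups, and so has no non-trivial
finite quotient. By Step 3, it maps trivially to $\pi_0(\Gamma)$.
The group $\Lambda'/N_1$ is an extension of $r(\Lambda')$ by a finite group,
and hence is finitely generated. It is contained in the linear group
$N/N_1$, so it has a torsion-free subgroup of finite index by Selberg's
lemma. On that subgroup, $r$ is injective. Hence $\rho$ is injective on
its image in $\pi_0(\Gamma)$, which has finite index by Step 3.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Proofs of Theorems \ref{thm:alg} and \ref{thm:which}}
\label{sec:other}

\noindent
{\bf Proof of Theorem \ref{thm:alg}.}
Let $S := S(G)$, $U := S_{\aff}$ and $\bar S := S/U$. Condition (iii) holds
if and only if $S$ is trivial. Indeed, the image of $S$ in $G/R_u(G)$ is
an abelian variety isogenous to $\bar S$. Conversely, the preimage in $G$ of
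a non-trivial abelian subvariety of $G/R_u(G)$ is not affine and contains
no non-trivial torus, so its anti-affine part is a non-trivial subgroup of
$S$. Thus (iii)$\Rightarrow$(i) follows from Steps 3 and 4, and
(i)$\Rightarrow$(ii) is clear.

Assume that $S$ is non-trivial; we show that (ii) fails. Choose a smooth
projective curve $Y$, a non-constant morphism $h : Y \to \bar S$, and an
effective divisor $D$ on $Y$ such that $H^1(Y,\cO_Y(D)) = 0$. Let $M$ be
a faithful $G_{\aff}$-module having a trivial direct summand. Let
$M_i \subset M$ be the subspace annihilated by ${\rm Sym}^i \, \Lie(U)$.
As $U$ is central, $G_{\aff}$ acts on the locally free sheaf
\[ \cM := \sum_{i \geq 1} M_i \otimes \cO_Y(-iD)
\subset M \otimes \cO_Y. \]
Since $\Lie(U) M_i \subset M_{i-1}$, the local sections of
$U \otimes \cO_Y(D)$ also act on $\cM$ via the exponential map, and they
commute with $G_{\aff}$. (If $\charac(k) > 0$, then $U$ is trivial and there
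is nothing to define.) Put
\[ X := G \times^{G_{\aff}} \bP(\cM). \]
This is a projective bundle over $G/G_{\aff} \times Y$, on which $G$ acts
faithfully.

On the members $Y_i$ of an affine open covering, $h$ lifts to morphisms
$s_i : Y_i \to S$. By the choice of $D$, there are sections $v_i$ of
$U \otimes \cO_Y(D)$ over $Y_i$ such that $s_i - s_l = v_i - v_l$ on the
overlaps. Both $s_i$ and $v_i$ act on the preimage of $Y_i$ in $X$, and
the automorphisms $s_i - v_i$ glue to some $g \in \Aut(X)$. Over each point
outside $D$, it acts by an element of $S$; thus $g \in \Aut_K(X)$.

On $G/G_{\aff} \times Y$, the automorphism $g^m$ induces
$(t,y) \mapsto (t + m \bar h(y), y)$, where $\bar h : Y \to G/G_{\aff}$ is
the non-constant morphism given by $h$. So no positive power of $g$ acts
on the Albanese variety by a translation. Hence $g$ has infinite order
in $\pi_0 \Aut_K(X)$. \qed

\medskip \noindent
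{\bf Proof of Theorem \ref{thm:which}.}
Assertion (ii) was obtained in Step 7, as $S(G^0)$ is the largest abelian
subvariety of $G^0$ in positive characteristic. (For normal projective
$X$, related automorphisms are constructed in the proof of
\cite[Thm.~2]{Br19}.)

For (i), it suffices to treat $\bH(\bZ)$, where $\bH \subset \SL_n$ is a
connected algebraic subgroup over $\bQ$. Let $M$ be the lattice of integral
$n \times (n+1)$ matrices, on which $\bH(\bZ)$ acts by left multiplication.
Choose an elliptic curve $E_0$ with $\End(E_0) = \bZ$, and put
\[ A := M \otimes E_0, \qquad G := E(A), \qquad
U := G_{\aff} \simeq M \otimes k. \]
The group $G \rtimes \GL(M)$ acts on the smooth projective completion
$X_1 := G \times^U \bP(U \oplus k)$ of $G$, whose boundary is
$A \times \bP(U)$.

Let $Y := \bP(U)$ and let $\Sigma \subset \bP(U) \times Y$ be the closure
of the set of pairs $(hy,y)$ with $h \in \bH(k)$. For general $y$, the
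fiber $\Sigma_y$ is the closure of $\bH(k) y$. For dimension reasons,
$A \times \Sigma$ has codimension at least $2$ in $X_1 \times Y$.
Blow up this subvariety, and let $X$ be the functorial desingularization
of the result \cite[Thm.~3.36, Prop.~3.9.1]{Kollar}. Then
$G \rtimes \bH(\bZ)$ acts on $X$ over $Y$. Moreover, $K = k(Y)$ and $A$ is
the Albanese variety of $X$. By Step 3, it suffices to show that $\bH(\bZ)$
has finite index in $\rho(\Aut_K(X)) \subset \GL(M)$.

Let $g \in \Aut_K(X)$ and $\sigma := \rho(g)$. By Step 1, $g$ normalizes the
anti-affine group $G$, on which it must act by $\hat \sigma$. So $g$ acts
on the open orbit $G$ of a general fiber $X_y$ by $\hat \sigma$ followed by
a translation. This map extends to an automorphism of $X_1$. The extension
preserves $A \times \Sigma_y$, the locus where $X_y \to X_1$ has fibers of
positive dimension. Therefore
\begin{equation}\label{eqn:orbit}
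\sigma(y) \in \overline{k^* \bH(k)} \cdot y
\quad \text{for general } y \in U,
\end{equation}
where the closure is taken among $n \times n$ matrices.

In particular, $yv = 0$ implies $\sigma(y) v = 0$, for general $y$ and
$v \in k^{n+1}$. The pairs $(y,v)$ with $yv = 0$ and $v \neq 0$ form an
irreducible variety dominating $U$, so this implication holds for all $y$.
Thus $\sigma(y) v = t_v(yv)$ for some endomorphism $t_v$ of $k^n$.
Comparing $v$, $v'$ and $v + v'$ for independent $v,v'$ shows that
$t := t_v$ does not depend on $v$. So $\sigma$ is the left multiplication
by $t \in \GL_n(\bZ)$. By (\ref{eqn:orbit}), we have $t \in k^* \bH(k)$.
Since $\det(t) = \pm 1$, it follows that $t \in \mu_{2n}(k) \, \bH(k)$.
So the index is at most $2n$. \qed

\begin{remark}\label{rem:counter}
Over $k = \bC$, there is a morphism of smooth projective varieties $X \to Y$
whose generic fiber is an abelian variety, such that $\Aut_{k(Y)}(X)$ is
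discrete and not commensurable with an arithmetic group. We use the idea,
taken from \cite{Lesieutre}, of cutting out a stabilizer by blowing up.

Let $F \subset \bC$ be a totally real number field of degree $11$, and let
$\lambda \in \cO_F^{\times}$ have infinite order. Take a nodal plane cubic,
and a smooth cubic meeting it transversally in nine points of its smooth
locus $\bG_m$, two of which have ratio $\lambda$. Their pencil gives a
non-isotrivial rational elliptic surface $J \to \bP^1$. Its Mordell--Weil
group $M$ has rank at most $8$, and acts on $J$ by translations. Let $w$ be
a non-zero tangent vector to a branch at the node $o$ of the given cubic.
Then $M$ acts on $\bC w$ by a character $\chi$ whose image contains $\lambda$.

With $E_0$ as above, put $A := \cO_F \otimes E_0$ and consider
\[ X_0 := J \times E_0 \times A \longrightarrow Y := \bP^1 \times E_0. \]
There are no non-zero homomorphisms between the generic fiber of $J$ and
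a constant abelian variety. So the birational automorphisms of $X_0$ over
$Y$ form the group
\[ (M \rtimes \{ \pm 1 \}) \times
(\Mor(E_0,A) \rtimes \GL_{\bZ}(\cO_F)), \]
and all of them are biregular. Let $v \in \Lie(A)$ be an eigenvector of $F$
for the given embedding in $\bC$. Define $X$ by blowing up $(o,0,0)$, and
then the point of the exceptional divisor given by $(w,0,v)$.

The group $\Gamma := \Aut_{k(Y)}(X)$ is the stabilizer of this point and
this direction in the above group. The involution $-1$ exchanges the
branches at $o$. Also, an element of $\GL_{\bZ}(\cO_F)$ which preserves
$\bC v$ is the multiplication by a unit, since the coordinates of $v$ may
be scaled to form a $\bQ$-basis of $F$. Therefore
\[ \Gamma \simeq \cO_F \rtimes \chi^{-1}(\cO_F^{\times}), \]
where the second factor acts on $\cO_F = \Hom(E_0,A)$ via $\chi$.

Suppose that a subgroup of finite index $\Gamma' \subset \Gamma$ is
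arithmetic. We may assume that its Zariski closure $\bH$ is connected.
Then $\bH$ is solvable. Its derived subgroup is the closure of
$[\Gamma',\Gamma']$, which has finite index in $\cO_F$. So this derived
subgroup is a vector group, with group of rational points $F$. Surjective
homomorphisms of algebraic groups over $\bQ$ take arithmetic subgroups to
arithmetic subgroups \cite[Thm.~8.9]{Borel}. Hence the image of $\Gamma'$
in $\GL_{\bQ}(F)$ is an arithmetic subgroup of its Zariski closure.

This image is an infinite group of units, of rank at most $8$. Since $11$
is prime, the norm one torus of $F$ has no non-trivial proper subtorus over
$\bQ$, and hence lies in the Zariski closure of the image. But the
arithmetic subgroups of that torus have rank $10$ by Dirichlet's unit
theorem, a contradiction.
\end{remark}

\end{document}
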